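\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Hom}{Hom}

\title[The Riemann-Hilbert problem for coupled BPS structures]{The Riemann-Hilbert problem for coupled BPS structures: existence of solutions and the $\tau$-function}
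\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Bridgeland's BPS Riemann-Hilbert problem, in its meromorphic form, for coupled BPS structures and an arbitrary constant term. Whenever the BPS automorphisms are birational, in particular for every finite BPS structure, we construct global solutions satisfying all conditions of the problem except the growth bound along one ray. We remove this exception for the BPS structures of meromorphic quadratic differentials, for the finite chambers of all acyclic quivers, and for all finite BPS structures whose charges and indices avoid an explicit hypersurface. Furthermore, we show that the solutions depend on arbitrarily many parameters, that they can fail to exist without birationality, and that for finite BPS structures Bridgeland's $\tau$-function exists only in the uncoupled case.
\end{abstract}

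\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Riemann-Hilbert problem which Bridgeland \cite{Bri19} attached to a BPS structure. Iwaki and Kidwai \cite{IK1,IK2} solved it by topological recursion for the spectral curves of hypergeometric type, and related its $\tau$-function to the Borel sum of the partition function. Their BPS structures are \emph{uncoupled}. They point out that outside this class almost nothing is known about solutions, and that the existence of a $\tau$-function is open. We address both questions in the \emph{coupled} case.

We first describe the problem and the earlier work on it, and then state our results.

\subsection{The BPS Riemann-Hilbert problem}

A BPS structure $(\Gamma,Z,\Omega)$ records the Donaldson-Thomas invariants $\Omega(\gamma)$ and the central charges $Z(\gamma)$ of a stability condition. It determines a torus $\TT$ and, for each acute sector $\Delta\subset\CC^*$, a transformation $\bS(\Delta)$ of $\TT$. Given a \emph{constant term} $\xi\in\TT$, one looks for meromorphic maps $X_\ell$ from half-planes $\HH_\ell\subset\CC^*$ to $\TT$ with three properties:
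\begin{itemize}
\item[(RH1)] they are related to each other by the $\bS(\Delta)$;
\item[(RH2)] they behave like $\xi e^{-Z/\hbar}$ as $\hbar\to0$;
\item[(RH3)] they are polynomially bounded as $\hbar\to\infty$.
\end{itemize}
We use the meromorphic formulation of \cite{Bar,IK2}; see Problem \ref{prob:RH}.

For uncoupled structures the problem splits into scalar ones. In the finite case these were solved with gamma functions by Bridgeland \cite{Bri19} and, for arbitrary $\xi$, by Barbieri \cite{Bar}. Infinite examples are treated in \cite{Bri20,Kos}.

For coupled structures the problem is nonlinear. Formal solutions are known \cite{FFS}, and so are solutions for small $|\hbar|$ \cite{KS22}. To our knowledge, all global solutions in the literature come from the monodromy of a linear differential equation. Bridgeland and Masoero \cite{BM} treated the $A_2$ quiver in this way, and Allegretti \cite{All21} treated meromorphic quadratic differentials for one particular constant term. A general BPS structure does not come with such an equation.

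\subsection{Results}

All BPS structures below are assumed integral, ray-finite, generic and convergent. We call one \emph{birational} if every $\bS(\Delta)$ is a birational map defined over $\QQ$. Every finite BPS structure is birational, and so are those of meromorphic quadratic differentials \cite{All23}.

\subsubsection{Existence of solutions}

\begin{thm}[Theorem \ref{thm:oneray}]\label{thm:A}
Take any birational BPS structure, any constant term $\xi$, and any non-BPS ray $\ell_*$. There are meromorphic maps $X_\ell$ on the half-planes $\HH_\ell$ which satisfy {\rm(RH1)} and {\rm(RH2)}, and which satisfy {\rm(RH3)} outside every open sector containing $\ell_*$.
\end{thm}

The exceptional ray can be removed when the \emph{monodromy} $\bM$, the composite of all BPS automorphisms, has a fixed point in a weak sense (Theorem \ref{thm:criterion}). Finding such fixed points gives our main result.

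\begin{thm}[Corollary \ref{cor:main}]\label{thm:B}
The BPS Riemann-Hilbert problem has a solution for every constant term $\xi$ in each of the following cases:
\begin{enumerate}
\item[(a)] the BPS structure comes from a generic meromorphic quadratic differential, of any genus, as in \S\ref{sec:qd};
\item[(b)] it is finite and comes from a stability function on an acyclic quiver, which may be wild;
\item[(c)] it is finite and nondegenerate in the sense of Definition \ref{def:nondeg};
\item[(d)] it is birational and its monodromy has finite order.
\end{enumerate}
\end{thm}

Case (c) covers almost all finite BPS structures. If we fix a lattice with nonzero pairing and the number of active classes, it applies whenever the classes and their indices avoid the zeros of an explicit nonzero polynomial (Remark \ref{rem:generic}).

Two further results delimit these theorems. The solutions depend on arbitrarily many parameters (Proposition \ref{prop:nonunique}). Without birationality, (RH1) and (RH2) alone can already be unsolvable (Proposition \ref{prop:counter}).

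\subsubsection{The BPS $\tau$-function}

Bridgeland's $\tau$-function is a potential for a family of solutions depending on $Z$. For finite uncoupled structures it exists \cite{Bri19,AP}, and it is the object which \cite{IK2} matches with topological recursion. We prove the converse.

\begin{thm}[Theorem \ref{thm:tau}]\label{thm:C}
If some family of solutions over a chamber of finite BPS structures admits a BPS $\tau$-function, then these BPS structures are uncoupled.
\end{thm}

So the equality of $\tau$-functions in \cite{IK2} has no literal extension to a finite coupled example, whichever solutions are used. Other definitions of $\tau$ have been proposed in \cite{AP,Bri24}, and Theorem \ref{thm:C} shows that some change is unavoidable.

\subsection{Remarks}
\begin{enumerate}
\item Our method is to solve the problem near $0$ and near $\infty$ with free parameters, and then to glue. Gluing such families is the basic technique of Oka theory \cite{Gro,For}. The idea of paying for it with extra poles appears in Runge theorems for maps from compact curves \cite{Gou}. The construction near $0$ is essentially that of \cite{KS22}. Solving a birational difference equation near a fixed point goes back at least to Picard \cite{Pic}.

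\item The monodromy of a BPS spectrum was studied in \cite{CNV}. In \S\ref{sec:finite} we describe it by a recursion modelled on the exchange relations of cluster algebras \cite{FZ}. Its fixed points satisfy equations of Nahm's type \cite{Nahm}, with the usual dilogarithm potential.

\item We do not know whether the exceptional ray can be removed for \emph{every} finite BPS structure. By Theorem \ref{thm:criterion}, it would be enough to find a fixed germ of $\bM$ in the remaining degenerate cases. Also, our solutions are not canonical. Proposition \ref{prop:nonunique} shows that (RH1)--(RH3) cannot single out a solution.
\end{enumerate}

\subsection{Organization}
In \S\ref{sec:review} we state the problem and rewrite it as a difference equation. In \S\ref{sec:local} we solve this equation near $0$ and $\infty$, and in \S\ref{sec:glue} we glue local solutions. In \S\ref{sec:fixed} we find fixed points of the monodromy. The main results are proved in \S\ref{sec:final}.

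\section{BPS structures and their Riemann-Hilbert problem}\label{sec:review}

Here we fix notation, following \cite{Bri19,IK2}, and introduce the monodromy.

\subsection{BPS structures and BPS automorphisms}

A \emph{BPS structure} consists of a lattice $\Gamma\cong\ZZ^n$ with a skew-symmetric integral pairing $\langle\cdot,\cdot\rangle$, a homomorphism $Z:\Gamma\to\CC$, and a function $\Omega:\Gamma\to\QQ$ with $\Omega(-\gamma)=\Omega(\gamma)$. A class with $\Omega(\gamma)\ne0$ is \emph{active}. One requires the \emph{support property}: $|Z(\gamma)|>c\|\gamma\|$ for some $c>0$ and all active $\gamma$. The rays $\RR_{>0}Z(\gamma)$ with $\gamma$ active are the \emph{BPS rays}. The structure is \emph{finite} if it has finitely many active classes, and \emph{uncoupled} if they are pairwise orthogonal.

We assume throughout that the structure is
\begin{itemize}
\item \emph{integral}: $\Omega$ takes integer values;
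\item \emph{ray-finite and generic}: each ray carries finitely many active classes, and these are pairwise orthogonal;
\item \emph{convergent}: $\sum_\gamma|\Omega(\gamma)|e^{-R|Z(\gamma)|}<\infty$ for some $R$.
\end{itemize}

The \emph{twisted torus} is
\[
\TT=\{x:\Gamma\to\CC^*\mid x(\gamma+\gamma')=(-1)^{\langle\gamma,\gamma'\rangle}x(\gamma)x(\gamma')\}.
\]
Evaluation on a basis identifies it with $(\CC^*)^n\subset\CC^n$. Its points can be multiplied by $e^v$ for $v\in\Hom(\Gamma,\CC)$, and by $z^b$ for $z\in\CC^*$ and $b\in\Hom(\Gamma,\ZZ)$. The \emph{BPS automorphism} of a ray $\ell$ is the birational map
\begin{equation}\label{eq:S}
\bS(\ell)(x)=x\prod_{Z(\gamma)\in\ell}\bigl(1-x(\gamma)\bigr)^{\Omega(\gamma)\langle\gamma,\cdot\rangle}.
\end{equation}

Let $\Delta$ be an acute sector with non-BPS boundary rays. Then $\bS(\Delta)$ is the composite of the $\bS(\ell)$, $\ell\subset\Delta$, applied in the order in which a ray turning clockwise meets them. If there are infinitely many, it is the limit of the finite composites. For large $R$ this limit exists on the interior of the set where $|x(\gamma)|<e^{-R\|\gamma\|}$ for all active $\gamma$ with $Z(\gamma)\in\Delta$ \cite[\S4 and Appendix B]{Bri19}.

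\begin{dfn}
The BPS structure is \emph{birational} if every $\bS(\Delta)$ extends to a birational automorphism of $\TT$ defined over $\QQ$.
\end{dfn}

\begin{lem}\label{lem:small}
Fix a birational BPS structure, a point $\xi\in\TT$, and $\varepsilon,\rho>0$. Suppose that every ray of $\Delta$ makes an angle at most $\pi/2-\varepsilon$ with $\hbar$. Put $x=\xi e^{-Z/\hbar+v}$ with $|v|<\rho$. Then, for small $|\hbar|$,
\[
\bS(\Delta)^{\pm1}(x)=x\,e^{g},\qquad |g|\le Ce^{-c/|\hbar|},
\]
where $g$ is holomorphic in $(\hbar,v)$ and $C,c>0$ are constants.
\end{lem}

\begin{proof}
By the support property, $|x(\gamma)|\le\exp(C_1\|\gamma\|-c_1\|\gamma\|/|\hbar|)$ for $|v|<\rho+1$ and all active $\gamma$ with $Z(\gamma)\in\Delta$. The factor of \eqref{eq:S} belonging to $\gamma$, or its inverse, moves $v$ by at most a constant times $|\Omega(\gamma)|\,\|\gamma\|$ times this bound. By convergence, these displacements sum to $O(e^{-c/|\hbar|})$. Inductively, no finite composite moves $v$ out of the ball of radius $\rho+1$. So the estimate holds for all finite composites and their inverses, and it passes to the limit.
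\end{proof}

\subsection{Statement of the problem}

Write $\HH_\ell$ for the open half-plane centred on a ray $\ell$. A meromorphic map to $\TT$ means an $n$-tuple of nonzero meromorphic functions.

\begin{prob}[\cite{Bri19,Bar,IK2}]\label{prob:RH}
Given $\xi\in\TT$, find for each non-BPS ray $\ell$ a meromorphic map $X_\ell$ from $\HH_\ell$ to $\TT$, with components $X_{\ell,\gamma}$, such that the following hold.
\begin{itemize}
\item[(RH1)] If $\ell_1,\ell_2$ bound an acute sector $\Delta$ in clockwise order, then $X_{\ell_2}=\bS(\Delta)(X_{\ell_1})$ for small $\hbar\in\HH_{\ell_1}\cap\HH_{\ell_2}$.
\item[(RH2)] $e^{Z(\gamma)/\hbar}X_{\ell,\gamma}(\hbar)\to\xi(\gamma)$ as $\hbar\to0$ in $\HH_\ell$.
\item[(RH3)] For each $\ell$ and $\gamma$ there is a $k$ with $|\hbar|^{-k}<|X_{\ell,\gamma}(\hbar)|<|\hbar|^k$ for all large $\hbar\in\HH_\ell$.
\end{itemize}
\end{prob}

Conditions at $\hbar=0$ are understood in closed subsectors. This matters only when $\ell$ is a limit of BPS rays. For any other $\ell$ we have $X_\ell=X_{\ell'}$ for all nearby $\ell'$, so (RH2) holds in the whole half-plane. For a birational structure, (RH1) is an identity of meromorphic maps on all of $\HH_{\ell_1}\cap\HH_{\ell_2}$.

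\subsection{The monodromy}\label{sec:monodromy}

From now on the BPS structure is birational, except in Proposition \ref{prop:counter}. Rotating $Z$ and $\hbar$, we assume that $\RR_{>0}$ is non-BPS. Call $\vartheta\in\RR$ non-BPS if $\ell_\vartheta=e^{i\vartheta}\RR_{>0}$ is. Such angles are dense.

For non-BPS angles with $0<\vartheta-\vartheta'<\pi/2$, let $\bS_{\vartheta',\vartheta}$ be the automorphism of the sector between them. Extend this to all pairs of non-BPS angles by the rule $\bS_{\vartheta'',\vartheta'}\bS_{\vartheta',\vartheta}=\bS_{\vartheta'',\vartheta}$. Then $\bS_{\vartheta'+2\pi,\vartheta+2\pi}=\bS_{\vartheta',\vartheta}$. The \emph{monodromy} is
\[
\bM=\bS_{0,2\pi}.
\]
A different base ray gives a birationally conjugate map. We will solve the equation
\begin{equation}\label{eq:diff}
X(e^{2\pi i}\hbar)=\bM(X(\hbar))
\end{equation}
on the universal cover of $\CC^*$, and then put
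\begin{equation}\label{eq:Xl}
X_{\ell_\vartheta}(\hbar)=\bS_{\vartheta,0}(X(\hbar)),\qquad|\arg\hbar-\vartheta|<\pi/2 .
\end{equation}

\begin{dfn}
Let $U\subset\CC^*$ be open, with preimage $\widetilde U$ in the universal cover, and let $P\subset\CC^d$ be a ball. A \emph{family over $U$} is an $n$-tuple $X(\hbar,t)$ of meromorphic functions on $\widetilde U\times P$ such that $\partial_tX$ has generic rank $n$ on every component, and \eqref{eq:diff} holds.
\end{dfn}

The rank condition ensures that $X$ can be composed with any birational map. We say that $t$ is \emph{very general} if it avoids a suitable countable union of proper analytic subsets of $P$.

\begin{lem}\label{lem:RH1}
Let $X$ be a family over $\CC^*$. For very general $t$, formula \eqref{eq:Xl} applied to $X(\cdot,t)$ defines meromorphic maps to $\TT$ which satisfy {\rm(RH1)}.
\end{lem}

\begin{proof}
There are countably many nonzero rational functions on $\TT$ defined over $\QQ$. For very general $t$, each of them gives a nonzero meromorphic function along $X(\cdot,t)$. So all the compositions are defined. By \eqref{eq:diff}, the map \eqref{eq:Xl} depends only on $\vartheta$ modulo $2\pi$. The composition rule for $\bS_{\vartheta',\vartheta}$ gives (RH1).
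\end{proof}

The following weak notion of a fixed point will govern (RH3).

\begin{dfn}\label{def:germ}
A \emph{fixed germ} of $\bM$ is a pair $(F,\phi)$ with
\[
\phi\circ F=\bM\circ\phi,
\]
where $F$ is a germ of biholomorphism of $(\CC^d,0)$, and $\phi$ is a germ of meromorphic map from $(\CC^d,0)$ to $\TT$ of generic rank $n$. It is \emph{neutral} if all eigenvalues of $dF(0)$ have modulus one.
\end{dfn}

We allow $d>n$, and $\phi$ need not be defined at $0$. The existence of a fixed germ, or of a neutral one, is unaffected by inverting $\bM$ or by conjugating it birationally.

\section{Local solutions}\label{sec:local}

In this section we construct families near $\hbar=0$ and near $\hbar=\infty$. Both constructions use the same lemma.

\subsection{A Cousin problem on sectors}

Let $V_j$ ($j\in\ZZ/m$, $m\ge4$) be open sectors covering $\CC^*$, numbered cyclically in either direction, such that only consecutive ones meet.

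\begin{lem}\label{lem:cousin}
Let $g_j(z,v)\in\CC^d$ be holomorphic for small $z\in V_j\cap V_{j+1}$ and $|v|<\rho+2$, with $|g_j|\le C|z|$. For small $r$ there are holomorphic maps $u_j(z,t)$, defined for $z\in V_j$, $|z|<r$ and $|t|<\rho$, such that
\[
u_{j+1}=u_j+g_j(z,u_j),\qquad u_j(z,t)=t+O(|z|^{1/2})\quad\text{uniformly in }t.
\]
\end{lem}

\begin{proof}
Take a partition of unity $\chi_j(\arg z)$ subordinate to the $V_j$. Let $h_j$ be holomorphic on $V_j\cap V_{j+1}\cap\{|z|<r\}$, with $|h_j|\le\nu|z|$. On $V_j$ put $k_j=\chi_{j-1}h_{j-1}-\chi_{j+1}h_j$, each term being extended by zero. Then $k_{j+1}-k_j=h_j$. Hence the $\partial k_j/\partial\bar z$ patch to a function $\omega$ on the punctured disc, and $|\omega|\le C'\nu$. Its Cauchy transform
\[
\hat\omega(z)=\frac1\pi\int_{|w|<r}\frac{\omega(w)}{z-w}\,d^2w
\]
satisfies $\partial\hat\omega/\partial\bar z=\omega$ and $|\hat\omega(z)-\hat\omega(0)|\le C'\nu(r|z|)^{1/2}$. Therefore $f_j=k_j-\hat\omega+\hat\omega(0)$ is holomorphic and linear in $h$, and
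\begin{equation}\label{eq:lin}
f_{j+1}-f_j=h_j,\qquad|f_j|\le C'\nu\,(r|z|)^{1/2}.
\end{equation}
The constants $C'$ depend only on the $\chi_j$.

Write $f=\mathcal L(h)$ and consider the map $f\mapsto\mathcal L\bigl((g_j(z,t+f_j))_j\bigr)$ on tuples which are holomorphic in $(z,t)$ and bounded by $1$. By Cauchy's estimate, $g_j$ has Lipschitz constant $O(|z|)$ on $|v|\le\rho+1$. So \eqref{eq:lin} shows that this map is a contraction of the unit ball for small $r$. Its fixed point gives $u_j=t+f_j$.
\end{proof}

By Cauchy's estimate, $\partial_tu_j$ tends to the identity as $z\to0$, locally uniformly in $t$.

\subsection{Solutions near $\hbar=0$}

\begin{prop}\label{prop:zero}
Let $\xi\in\TT$, and let $P\subset\CC^d$ be any ball with $d\ge n$. There is a family $X^0$ over a punctured disc about $0$, with parameters in $P$, such that for every non-BPS $\vartheta$
\[
\bS_{\vartheta,0}(X^0(\hbar,t))=\xi\,e^{-Z/\hbar+o(1)}
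\]
as $\hbar\to0$ in closed subsectors of $|\arg\hbar-\vartheta|<\pi/2$, uniformly in $t$.
\end{prop}

\begin{proof}
Choose non-BPS angles $\vartheta_j$ ($j\in\ZZ$) with $\vartheta_0=0$, $\vartheta_{j+m}=\vartheta_j+2\pi$ and $0<\vartheta_{j+1}-\vartheta_j<\pi/8$. Let $V_j=\{\vartheta_{j-1}<\arg\hbar<\vartheta_{j+1}\}$. Define $g_j(\hbar,v)$ by $\bS_{\vartheta_{j+1},\vartheta_j}(x)=xe^{g_j}$, where $x=\xi e^{-Z/\hbar+v}$. By Lemma \ref{lem:small} we may apply Lemma \ref{lem:cousin}. Put
\begin{equation}\label{eq:Xj}
X_j(\hbar,t)=\xi\exp\bigl(-Z/\hbar+u_j(\hbar,\hbar t')\bigr),
\end{equation}
where $t'\in\CC^n\cong\Hom(\Gamma,\CC)$ consists of the first $n$ coordinates of $t$. Then $\partial_tX_j$ has rank $n$ for small $\hbar$, and $X_{j+1}=\bS_{\vartheta_{j+1},\vartheta_j}(X_j)$. So the maps $\bS_{0,\vartheta_j}(X_j)$, $j\in\ZZ$, patch to a family $X^0$.

Suppose that $|\arg\hbar-\vartheta|\le\pi/2-\varepsilon$ with $\varepsilon<\pi/4$, and that $\hbar\in V_j$. Every angle between $\vartheta$ and $\vartheta_j$ is then within $\pi/2-\varepsilon$ of $\arg\hbar$. Split this interval into at most two acute ones, and apply Lemma \ref{lem:small} to $\bS_{\vartheta,0}(X^0)=\bS_{\vartheta,\vartheta_j}(X_j)$. Since $u_j(\hbar,\hbar t')\to0$ uniformly, the claim follows.
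\end{proof}

\subsection{Solutions near $\hbar=\infty$}

Let $V=\{-\delta<\arg\hbar<2\pi+\delta\}$, a sector in the universal cover, with $\delta>0$ small. Apply Lemma \ref{lem:cousin} with $z=1/\hbar$ and with all but one of the $g_j$ equal to zero. It says the following. Suppose that $g(\hbar,v)$ is holomorphic and $O(1/\hbar)$ for $|\arg\hbar|<\delta$, large $|\hbar|$ and bounded $v$. Then, for $t$ in any given ball, the problem
\begin{equation}\label{eq:u}
u(e^{2\pi i}\hbar,t)=u(\hbar,t)+g(\hbar,u(\hbar,t)),\qquad u=t+o(1),
\end{equation}
has a holomorphic solution for large $\hbar\in V$.

Given an invertible matrix $J$, choose $L$ with $e^{-2\pi iL}=J$ whose eigenvalues have real parts in $[2,3)$. On $V$ we then have
\begin{equation}\label{eq:L}
\|\hbar^{L}\|\,\|\hbar^{-L}\|^2=O(1/\hbar).
\end{equation}

\begin{prop}\label{prop:infty}
Suppose that $\bM$ has a fixed germ, and that either this germ is neutral or the BPS structure is finite. Then there is a family $X^\infty$ over a punctured disc about $\infty$ with the following property. For very general $t$, and any holomorphic germ $\kappa$ at $\infty$ with $\kappa(\infty)=t$, the maps obtained from $X^\infty(\hbar,\kappa(\hbar))$ by \eqref{eq:Xl} satisfy {\rm(RH3)}.
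\end{prop}

\begin{proof}
Take $J=dF(0)$ and
\[
g(\hbar,v)=\hbar^LJ^{-1}\bigl(F(\hbar^{-L}v)-J\hbar^{-L}v\bigr).
\]
This is $O(1/\hbar)$ by \eqref{eq:L}. If $u$ solves \eqref{eq:u}, then $W=\hbar^{-L}u$ satisfies $W(e^{2\pi i}\hbar)=F(W(\hbar))$. So $X^\infty=\phi(W)$, extended from $V$ by \eqref{eq:diff}, is a family.

To verify (RH3) it suffices to take $\gamma$ in a basis and $\vartheta\in[0,2\pi)$. By \eqref{eq:diff}, we must bound the coordinates of $\bS_{\vartheta,0}\bM^k\phi(W)$ for $|k|\le1$ and $0\le\arg\hbar\le2\pi$. Write each coordinate of $\bS_{\vartheta,0}\bM^k\phi$ as a quotient of two nonzero holomorphic germs. This gives a countable set $\mathcal G$ of germs, which is finite if the BPS structure is finite. Since $W\to0$, we need only a polynomial lower bound on $|G(W)|$ for each $G\in\mathcal G$.

Choose linear coordinates in which $L=L_1+iL_2+L_0$, where $L_1,L_2$ are real and diagonal, $L_0$ is nilpotent, and the three commute. Use the entries of $L_1$ as weights. Let $G_a$ be the part of $G$ of lowest weight $a$. Let $s^bp_G(w)$ be the leading term in $s$ of the nonzero polynomial $G_a(e^{-sL_0}w)$. After substituting $\kappa(\hbar)$ for the parameter we still have $u=t+o(1)$. The terms of higher weight are smaller by a positive power of $|\hbar|$, so
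\[
G(W)=\hbar^{-a}(\log\hbar)^b\bigl(p_G(\hbar^{-iL_2}t)+o(1)\bigr).
\]

If the germ is neutral, then $L_2=0$. For very general $t$ all the $p_G(t)$ are nonzero, and we are done.

Otherwise $\mathcal G$ is finite. On $V$, the diagonal entries of $\hbar^{-iL_2}$ are bounded above and below. Take $t_*=(\lambda^{e_1},\dots,\lambda^{e_d})$, with $e_1,\dots,e_d\in\RR$ linearly independent over $\QQ$ and $\lambda$ large. In each $p_G(\hbar^{-iL_2}t_*)$, one monomial then exceeds twice the sum of the moduli of the others, throughout $V$. So $|p_G(\hbar^{-iL_2}t)|$ is bounded below for $t$ in a small ball about $t_*$. We take this as the parameter ball.
\end{proof}

Without a fixed germ, we can interpolate between a point and its image under $\bM$, at the cost of poles along one ray.

\begin{prop}\label{prop:oneray}
There is always a family $X^\infty$ over a punctured disc about $\infty$ for which the maps \eqref{eq:Xl} satisfy {\rm(RH3)}, uniformly in $t$, outside every open sector containing $\RR_{<0}$.
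\end{prop}

\begin{proof}
Choose $p\in\TT$ with coordinates algebraically independent over $\QQ$. Every birational automorphism of $\TT$ over $\QQ$ is a local isomorphism at $p$. Put $q=\bM(p)$, $J=d\bM(p)$ and $\chi(\hbar)=1/(1+\exp\hbar^{1/2})$. The function $\chi$ is exponentially small in closed subsectors of $|\arg\hbar|<\pi$, and $\chi(e^{2\pi i}\hbar)=1-\chi(\hbar)$. On $V$, set
\[
X^\infty=p+\chi\cdot(q-p)+\hbar^{-L}u .
\]
Then \eqref{eq:diff} becomes the difference equation in \eqref{eq:u}, with
\[
g(\hbar,v)=\hbar^LJ^{-1}\Bigl(\bM\bigl(p+\chi\cdot(q-p)+\hbar^{-L}v\bigr)-q-J\hbar^{-L}v+\chi\cdot(q-p)\Bigr).
\]
This is $O(1/\hbar)$ by \eqref{eq:L}, so we obtain a family. It tends to $\bM^k(p)$ in closed subsectors of $|\arg\hbar-2\pi k|<\pi$. There, $\bS_{\vartheta,0}(X^\infty)$ tends to the point $\bS_{\vartheta,0}\bM^k(p)$ of $\TT$.
\end{proof}

\section{Gluing of local solutions}\label{sec:glue}

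A family remains a solution of \eqref{eq:diff} when its parameter is replaced by a single-valued function of $\hbar$. We now choose this function so that the two local solutions continue meromorphically into one another.

\subsection{An extension lemma}

For a compact set $K\subset\PP^1$, let $\cA(K)$ be the Banach space of continuous functions on $K$ which are holomorphic in its interior. Let $K_1,K_2\subsetneq\PP^1$ be compact sets such that
\begin{equation}\label{eq:sep}
\overline{K_1\setminus K_2}\cap\overline{K_2\setminus K_1}=\emptyset .
\end{equation}
This implies that the interior of $K_1\cup K_2$ is the union of the two interiors. Put $K=K_1\cap K_2$. Assume that $K\subset\CC$ and that its complement has finitely many components. By Mergelyan's theorem \cite[Chapter II]{Gam}, rational functions with poles off $K$ are then dense in $\cA(K)$.

\begin{lem}\label{lem:extend}
Let $\Phi(\hbar,t)\in\CC^n$ be holomorphic near $K\times\{t_0\}\subset\CC\times\CC^d$. Suppose that $G=\partial_t\Phi(\cdot,t_0)$ has a right inverse $H$ which is holomorphic near $K$. Let $E\subset K_1$ be finite. Then, for $t$ near $t_0$, we can solve
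\[
\Phi(\hbar,t+c_t(\hbar))=f_t(\hbar)+\varrho_t(\hbar)\qquad(\hbar\in K)
\]
with $c_t\in\cA(K_1)^d$, $f_t\in\cA(K_2)^n$, and $\varrho_t$ in a fixed finite-dimensional space of rational maps. All three depend holomorphically on $t$. Moreover, $c_t$ vanishes on $E$ and can be taken arbitrarily small.
\end{lem}

\begin{proof}
Choose a smooth function $\chi$ which equals $0$ near $\overline{K_1\setminus K_2}$ and $1$ near $\overline{K_2\setminus K_1}$. For $g\in\cA(K)$ put
\[
Tg(\hbar)=\frac1\pi\int_K\frac{g(w)}{\hbar-w}\frac{\partial\chi}{\partial\bar w}\,d^2w,\qquad
T_1g=\chi g-Tg,\qquad T_2g=(1-\chi)g+Tg,
\]
where the products are extended by zero. Then $T_i:\cA(K)\to\cA(K_i)$ is bounded. The operator $T$ is compact for the supremum norm on $K$, since it maps the unit ball to a uniformly H\"older set.

Interpolation by rational functions gives a finite rank operator $\Pi$ on $\cA(K_1)$ such that $(1-\Pi)c$ vanishes on $E$ for all $c$. For small $g\in\cA(K)^n$ define
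\[
c(g)=(1-\Pi)T_1(Hg),\qquad\Psi(t,g)=\Phi(\cdot,t+c(g))+T_2g\ \in\ \cA(K)^n .
\]
The map $\Psi$ is holomorphic. Its derivative in $g$ at $(t_0,0)$ is
\[
g\longmapsto g+Tg-G\,T(Hg)-G\,\Pi T_1(Hg).
\]
This is the identity plus a compact operator, so it is Fredholm. Let $\mathcal B$ be a closed complement of its kernel. Since rational maps are dense, its range has a finite-dimensional complement $\mathcal R$ consisting of rational maps.

The derivative of $(g,\varrho)\mapsto\Psi(t_0,g)-\varrho$ at the origin of $\mathcal B\oplus\mathcal R$ is thus an isomorphism. By the implicit function theorem, the equation
\[
\Psi(t,g)-\varrho=\varrho_*
\]
has a solution $(g,\varrho)$ which is holomorphic in $(t,\varrho_*)$ near $(t_0,\Phi(\cdot,t_0))$ and vanishes at that point. Using density again, fix a rational $\varrho_*$ as close to $\Phi(\cdot,t_0)$ as required. Then take $c_t=c(g)$, $f_t=-T_2g$ and $\varrho_t=\varrho+\varrho_*$.
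\end{proof}

\subsection{Global families}

\begin{prop}\label{prop:glue}
Let $X^0$ and $X^\infty$ be families over $\{0<|\hbar|<r_0\}$ and $\{|\hbar|>R_0\}$, where $r_0<R_0$, with the same parameter ball $P$. Let $E$ be a finite subset of $\{|\hbar|<r_0\}\cup\{\infty\}$ containing $0$ and $\infty$. Then there is a family $X$ over $\CC^*$, with parameters in a ball $P'\subset P$, such that
\[
X(\hbar,t)=X^0(\hbar,\kappa_t(\hbar))\ \text{ near }E\setminus\{\infty\},\qquad
X(\hbar,t)=X^\infty(\hbar,\kappa_t(\hbar))\ \text{ near }\infty .
\]
Here $\kappa_t(\hbar)\in P$ is holomorphic for $\hbar$ near $E$ and $t\in P'$, and $\kappa_t=t$ on $E$.
\end{prop}

\begin{proof}
We apply the following construction twice. Let $Y$ be a family over a neighbourhood of $K_1\cap\CC^*$, and suppose that every component of the interior of $K_1$ meets $E$. Let $K_2\subset\CC^*$ be a topological disc with a chosen lift to the universal cover. Suppose that Lemma \ref{lem:extend} applies to the restriction $\Phi$ of $Y$ to the lift of $K$. Define
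\[
Y'(\hbar,t)=Y(\hbar,t+c_t(\hbar))
\]
over the interior of $K_1$. The map $(\hbar,t)\mapsto(\hbar,t+c_t(\hbar))$ is locally biholomorphic where $\hbar\in E$, hence generically. So $Y'$ is meromorphic and satisfies the rank condition. It satisfies \eqref{eq:diff} because $c_t$ is single-valued. Extend it by $f_t+\varrho_t$ to the interior of the chosen lift of $K_2$, and by \eqref{eq:diff} to the other lifts. We obtain a family over the interior of $K_1\cup K_2$, with $0$ and $\infty$ removed.

\emph{Step 1: joining the two discs.} Choose positive numbers $r<r_0$ and $R>R_0$, and a point $t_0\in P$, such that $E\setminus\{\infty\}\subset\{|\hbar|<r\}$ and such that $X^0$, $X^\infty$ are holomorphic with $\partial_t$ of rank $n$ at $(r,t_0)$, $(R,t_0)$ respectively. This is possible because a proper analytic subset cannot contain the product of a real interval with $P$. For small $\delta>0$ put
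\begin{align*}
K_2&=\{r\le|\hbar|\le R,\ |\arg\hbar|\le\delta\},\\
K&=K_2\cap\{|\hbar|\le r+\delta\ \text{ or }\ |\hbar|\ge R-\delta\},\\
K_1&=\{|\hbar|\le r\}\cup K\cup\{|\hbar|\ge R\}\cup\{\infty\}.
\end{align*}
Then \eqref{eq:sep} holds. On each of the two components of $K$, some $n\times n$ minor of $G$ has no zeros, and this gives $H$. We obtain a family $Y$ over $\CC^*\setminus Q_0$, where
\[
Q_\eta=\{re^{-\eta}\le|\hbar|\le Re^{\eta},\ \ \delta-\eta\le\arg\hbar\le2\pi-\delta+\eta\},\qquad0\le\eta<\delta .
\]

\emph{Step 2: filling in $Q_0$.} The set $\{0<\arg\hbar<2\pi\}\setminus Q_0$ is connected. Choose an $n\times n$ minor of $\partial_tY$ which is not identically zero over it. For a generic parameter $t_1$, the map $Y$ is holomorphic at $(\hbar,t_1)$, with this minor nonzero, for all $\hbar$ in this set outside a discrete subset. The curves $\partial Q_\eta$ are pairwise disjoint, so some $\partial Q_\eta$ with $\eta>0$ small avoids that subset. Take
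\[
K_1=\PP^1\setminus\operatorname{int}Q_\eta,\qquad K_2=Q_{\eta'},
\]
with $\eta'$ slightly larger than $\eta$. Then Lemma \ref{lem:extend} applies at $t_1$, and we obtain a family over $\CC^*$. The map $\kappa_t$ is the composite of the two substitutions.
\end{proof}

\section{Fixed points of the monodromy}\label{sec:fixed}

In this section we construct fixed germs in the cases of Theorem \ref{thm:B}.

\subsection{First examples}

\begin{exa}
Let the structure be finite and uncoupled. The factors of $\gamma$ and $-\gamma$ in $\bM$ combine to $(-x(\gamma))^{\Omega(\gamma)\langle\gamma,\cdot\rangle}$. Extend a basis of the saturated span of the active classes to a basis of $\Gamma$. Then $\bM$ fixes the first group of coordinates, and multiplies the others by signed monomials in the first group. Any point at which exactly the other coordinates vanish gives a fixed germ. So our results include the existence statement of \cite{Bar}.
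\end{exa}

\begin{prop}\label{prop:periodic}
If $\bM$ has finite order, it has a neutral fixed germ.
\end{prop}

\begin{proof}
By equivariant resolution of singularities, $\bM$ is birationally conjugate to an automorphism of a smooth projective rational variety $Y$. Since $H^i(Y,\mathcal O)=0$ for $i>0$, its holomorphic Lefschetz number is $1$. So it has a fixed point, and the eigenvalues there are roots of unity.
\end{proof}

\subsection{BPS structures from quadratic differentials}\label{sec:qd}

Let $\varphi$ be a meromorphic quadratic differential on a compact Riemann surface. We assume that it has at least one zero and one pole, that its zeros are simple, and that its poles have order at least two. It defines a marked bordered surface $S$. A double pole gives a puncture, and a pole of order $m+2>2$ gives a boundary circle with $m$ marked points. As in \cite{All21}, we assume that $\varphi$ is generic and that $S$ is amenable in the sense of \cite{BS}. Amenability excludes once-punctured closed surfaces and a short list of small surfaces.

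The BPS structure of $\varphi$ counts saddle connections and nondegenerate ring domains \cite{BS,Bri19}. In general it is coupled and infinite. We use Allegretti's theorem \cite{All23} (see also \cite{GMN,All21}), which states the following. This BPS structure is birational. When $e^{-2i\vartheta}\varphi$ is saddle-free, its tagged WKB triangulation gives Fock-Goncharov coordinates \cite{FG} on the moduli space of framed ${\rm PGL}_2(\CC)$-local systems on $S$. After fixed sign changes, these define a birational map $\psi_\vartheta$ from that space to $\TT$, and
\[
\bS_{\vartheta',\vartheta}=\psi_{\vartheta'}\circ\psi_\vartheta^{-1}.
\]
Here the surfaces for different $\vartheta$ are identified by continuity in $\vartheta$.

\begin{prop}\label{prop:qd}
The monodromy of this BPS structure has a neutral fixed germ.
\end{prop}

\begin{proof}
As $\vartheta$ increases by $2\pi$, the form $e^{-i\vartheta}\sqrt\varphi$ returns to itself. The asymptotic directions at a pole of order $m+2$ turn through $4\pi/m$. So $\bM^{\pm1}$ is conjugate to the map which keeps the local system and the framings at the punctures, and shifts the framings on each boundary circle by two places. If $S$ has no boundary, then $\bM$ is the identity.

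Otherwise the fundamental group of the punctured surface is free, so its representations in ${\rm PGL}_2(\CC)$ form a smooth variety. Choose a faithful representation $\rho_0$ with values in ${\rm PSU}(2)$. Suppose first that $S$ is not an unpunctured disc. For $\rho$ near $\rho_0$, each peripheral holonomy then has two distinct fixed points on $\PP^1$, which are holomorphic in $\rho$. At each puncture, use one of them as the framing.

Let the $i$-th boundary circle have $m_i$ marked points. Choose a coordinate $v$ on $\PP^1$, depending holomorphically on $\rho$, in which its holonomy is $v\mapsto\mu_i(\rho)^{m_i}v$. Here $\mu_i$ is holomorphic and $|\mu_i(\rho_0)|=1$. For the unpunctured disc, take any coordinate and $\mu_1=1$. A framing along this circle is a sequence $(v_{i,j})_{j\in\ZZ}$ with $v_{i,j+m_i}=\mu_i^{m_i}v_{i,j}$. Write $v_{i,j}=\mu_i^jw_{i,j}$, so that $w_{i,j}$ depends only on $j$ modulo $m_i$. The shift becomes
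\[
F\bigl(\rho,(w_{i,j})\bigr)=\bigl(\rho,(\mu_i(\rho)^2w_{i,j+2})\bigr).
\]
This is a local biholomorphism fixing $(\rho_0,0)$, and its eigenvalues there have modulus one.

Let $\phi(\rho,w)$ be the image under $\psi_0$ of the corresponding framed local system. Its coordinates are products of cross-ratios up to sign, so $\phi$ is meromorphic. The pairs $(\rho,w)$ fill an open subset of the irreducible variety of framed representations. Hence $\phi$ has generic rank $n$.
\end{proof}

\subsection{Finite BPS structures}\label{sec:finite}

Now let the structure be finite. List the active classes with $\operatorname{Im}Z<0$ in clockwise order as $\gamma_1,\dots,\gamma_N$, taking classes on a common ray in any order. Extend the list to $k\in\ZZ$ by $\gamma_{k+N}=-\gamma_k$. Put $\Omega_k=\Omega(\gamma_k)$ and $b_k=\Omega_k\langle\gamma_k,\cdot\rangle$. The \emph{coupling matrix} is
\[
A_{kj}=\Omega_j\langle\gamma_k,\gamma_j\rangle\qquad(k\le j<k+N),
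\]
with indices read modulo $N$. Its diagonal vanishes, and $\Omega_kA_{kj}$ is symmetric.

For a point $\sigma\in\TT$ with values $\pm1$, consider the equations
\begin{equation}\label{eq:nahm}
1-\zeta_k^2=\sigma(\gamma_k)\prod_{j=1}^N\zeta_j^{A_{kj}},\qquad k=1,\dots,N.
\end{equation}
We will have to allow solutions with some vanishing coordinates.

\begin{lem}\label{lem:nahm}
Let $\zeta^*\in\CC^N$ and $I=\{k\mid\zeta_k^*=0\}$. Assume that
\begin{enumerate}
\item[(i)] $A_{jk}\ge0$ for all $j$ and all $k\in I$, and $\zeta^*$ solves \eqref{eq:nahm};
\item[(ii)] the classes $\gamma_k$, $k\in I$, are linearly independent;
\item[(iii)] $m_j:=\sum_{k\in I}A_{jk}\ne1$ for every $j$.
\end{enumerate}
Then $\bM$ has a fixed germ.
\end{lem}

\begin{proof}
For $\eta\in\TT$, consider sequences $(\zeta_k)_{k\in\ZZ}$ satisfying
\begin{equation}\label{eq:T}
\zeta_k\zeta_{k+N}=1-y_k,\qquad y_k:=\eta(\gamma_k)\prod_{k<j<k+N}\zeta_j^{A_{kj}} .
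\end{equation}
Each step of this recursion is birational. So all the $\zeta_k$ are nonzero rational functions of $(\zeta_1,\dots,\zeta_N,\eta)$. Put
\[
x^{(k)}=\eta\prod_{k<j\le k+N}\zeta_j^{-b_j}\in\TT .
\]
Then $x^{(k-1)}(\gamma_k)=y_k$ and $x^{(k)}=x^{(k-1)}(1-y_k)^{b_k}$. Comparing with \eqref{eq:S}, we get
\begin{equation}\label{eq:shift}
x^{(2N)}=\bM(x^{(0)}).
\end{equation}
The relations \eqref{eq:T} also give
\begin{equation}\label{eq:Y}
y_ky_{k+N}=\prod_{k<j<k+N}(1-y_j)^{A_{kj}} .
\end{equation}

Let $\cY$ be the germ at $(\zeta^*,\zeta^*,\sigma)$ of the set of $(\zeta_1,\dots,\zeta_{2N},\eta)$ satisfying \eqref{eq:T} for $1\le k\le N$. At this point $y_k=1$ for $k\in I$, and each monomial $y_j$ vanishes to order $m_j$. If $k\in I$ and $A_{kj}\ne0$, then $A_{jk}>0$, and so $m_j\ge2$ by (iii).

We claim that $\cY$ is smooth. Take as unknowns the $\zeta_{j+N}$ with $j\notin I$, together with $|I|$ directions of $\eta$ along which the $\eta(\gamma_k)$, $k\in I$, are coordinates. These exist by (ii). Consider a tangent vector in these $N$ directions which annihilates the $N$ equations. The equations with $m_j\ge2$ give $d\zeta_{j+N}=0$ for those $j$. The equations with $k\in I$ then give $d\eta=0$. The remaining equations are triangular in the remaining $d\zeta_{j+N}$, with diagonal entries $\zeta_j^*\ne0$. So the vector is zero, and the implicit function theorem applies.

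Thus $\cY$ is smooth, and $\zeta_1,\dots,\zeta_N$ belong to a coordinate system on it. On the dense open set where they are nonzero, $(\zeta_1,\dots,\zeta_N,\eta)$ are local coordinates. Hence every $\zeta_k$ is a nonzero meromorphic germ on $\cY$, and $\phi=x^{(0)}$ has generic rank $n$.

Next we show that every $\zeta_k$ is holomorphic on $\cY$, with value $\zeta_k^*$ (indices modulo $N$). Suppose that this holds for the indices $k,\dots,k+2N-1$. We have $\zeta_{k+2N}=(1-y_{k+N})/\zeta_{k+N}$. If $k\notin I$, the claim follows from \eqref{eq:nahm}. Let $k\in I$, and let $\mathfrak m$ be the maximal ideal of the local ring of $\cY$. Then $1-y_k=\zeta_k\zeta_{k+N}$ lies in $\zeta_{k+N}\mathfrak m$. So does every $y_j$ with $k<j<k+N$ and $A_{kj}\ne0$, since it contains the factor $\zeta_{k+N}$ and has $m_j\ge2$. By \eqref{eq:Y}, $1-y_{k+N}\in\zeta_{k+N}\mathfrak m$. Hence $\zeta_{k+2N}\in\mathfrak m$, as required. The same argument works for decreasing indices.

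The shift of indices by $2N$ is therefore a biholomorphism $F$ of the germ $\cY$. By \eqref{eq:shift}, the pair $(F,\phi)$ is a fixed germ.
\end{proof}

\subsubsection{Acyclic quivers}

\begin{prop}\label{prop:acyclic}
Suppose that $\gamma_1,\dots,\gamma_N$ is a basis of $\Gamma$, that all $\Omega_k>0$, and that the entries of $A$ are all $\ge0$ or all $\le0$. Then $\bM$ has a fixed germ. Consequently, so does the monodromy of every finite BPS structure defined by a stability function on an acyclic quiver.
\end{prop}

\begin{proof}
If $A\le0$, take $\sigma(\gamma_k)=-1$ for all $k$. The map $\zeta_k\mapsto(1+\prod_j\zeta_j^{A_{kj}})^{1/2}$ preserves $[1,\sqrt2]^N$. Brouwer's theorem gives a solution of \eqref{eq:nahm} with $I=\emptyset$.

If $A\ge0$, take $\sigma(\gamma_k)=1$ for all $k$. For $\varepsilon>0$, consider the function
\[
\sum_k\Omega_k\Bigl({\rm Li}_2(e^{-w_k})+\varepsilon w_k+\frac14\sum_jA_{kj}w_kw_j\Bigr)
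\]
on $[0,\infty)^N$. It tends to $+\infty$ at infinity, and its derivative in $w_k$ tends to $-\infty$ as $w_k\to0$. So it has an interior minimum. Put $\zeta_k=e^{-w_k/2}\in(0,1)$ at that point. The gradient vanishes there, and the $2\times2$ principal minors of the Hessian are nonnegative. This gives
\begin{equation}\label{eq:min}
1-\zeta_k^2=e^{-\varepsilon}\prod_j\zeta_j^{A_{kj}},\qquad
\frac{\zeta_j^2}{1-\zeta_j^2}\cdot\frac{\zeta_k^2}{1-\zeta_k^2}\ge\frac{A_{jk}A_{kj}}4\quad(j\ne k).
\end{equation}
Let $\varepsilon\to0$ along a sequence for which $\zeta\to\zeta^*\in[0,1]^N$. Then conditions (i) and (ii) of Lemma \ref{lem:nahm} hold.

Suppose that $m_j=1$, and let $k\in I$ be the index with $A_{jk}=1$. The equation in \eqref{eq:min} gives $1-\zeta_j^2\ge c\,\zeta_k$ for some $c>0$. The left side of the inequality is then $O(\zeta_k)$ and tends to zero. Its right side is positive, a contradiction. So (iii) holds as well.

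For an acyclic quiver we use the wall-crossing formula \cite{KS08}. It says that the composite of the BPS automorphisms over the half-plane of the heart does not depend on the stability function. By the symmetry of $\Omega$, neither does $\bM$. Order the vertices so that all arrows point the same way. With phases in this order or its reverse, the only stable objects are the simple ones, and each has $\Omega=1$. The first part then applies.
\end{proof}

\subsubsection{Nondegenerate structures}

\begin{dfn}\label{def:nondeg}
A finite BPS structure is \emph{nondegenerate} if no entry of $A$ equals $1$ and, for every diagonal matrix $D$ with entries in $\{0,2\}$, all principal minors of $A-D$ of size at least two are nonzero.
\end{dfn}

\begin{rem}\label{rem:generic}
This asks that finitely many polynomials in $(\gamma_k,\Omega_k)_k\in\Gamma^N\times\ZZ^N$ be nonzero. If the pairing is nonzero, none of them vanishes identically. Indeed, take $\gamma_k=e+ke'$ with $\langle e,e'\rangle\ne0$, and take all $\Omega_k$ equal and large. Then $A$ is a large multiple of the matrix $(|j-k|)$. The principal minor of this matrix on $k_1<\dots<k_s$ is
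\[
(-1)^{s-1}2^{s-2}(k_s-k_1)\prod_i(k_{i+1}-k_i)\ne0 .
\]
Multiplying the polynomials over all orderings of the classes gives a single nonzero polynomial, independent of the order of the rays.
\end{rem}

\begin{prop}\label{prop:generic}
The monodromy of a nondegenerate finite BPS structure has a fixed germ.
\end{prop}

\begin{proof}
Fix any $\sigma$. Define $c:(\CC^*)^N\to\CC^N$ by $c_k=\sigma(\gamma_k)(1-\zeta_k^2)\prod_j\zeta_j^{-A_{kj}}$. Its derivative at $(1,\dots,1)$ is invertible, so its image contains a nonempty Zariski open set. Hence there is a sequence of points $\zeta$ along which all $c_k\to1$. Put $v_k=\log|\zeta_k|$, so that
\begin{equation}\label{eq:trop}
\log|1-\zeta_k^2|=(Av)_k+o(1).
\end{equation}
If $v$ has a bounded subsequence, we obtain a solution of \eqref{eq:nahm} with $I=\emptyset$.

Otherwise we may assume that $|v|\to\infty$ and $v/|v|\to\hat v\ne0$. Dividing \eqref{eq:trop} by $|v|$ gives
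\[
(A\hat v)_k=2\hat v_k\ \text{ if }\hat v_k>0,\qquad
(A\hat v)_k=0\ \text{ if }\hat v_k<0,\qquad
(A\hat v)_k\le0\ \text{ if }\hat v_k=0 .
\]
So, for some $D$, the principal minor of $A-D$ on the support of $\hat v$ vanishes. By nondegeneracy this support is a single index $k$. Since $A_{kk}=0$, we have $\hat v_k<0$. The third condition then gives $A_{jk}\ge0$ for all $j$. For $j\ne k$, nondegeneracy excludes the values $0$ and $1$, so $A_{jk}\ge2$.

Thus $\zeta_k\to0$, and \eqref{eq:trop} shows that $\zeta_j^2\to1$ for $j\ne k$. A subsequence converges to a solution of \eqref{eq:nahm} with $I=\{k\}$, and Lemma \ref{lem:nahm} applies.
\end{proof}

\section{Global solutions and the $\tau$-function}\label{sec:final}

We now prove the theorems of the introduction.

\subsection{Existence of solutions}

\begin{thm}\label{thm:oneray}
Take a birational BPS structure, a point $\xi\in\TT$ and a non-BPS ray $\ell_*$. There are meromorphic maps $X_\ell$ which satisfy {\rm(RH1)} and {\rm(RH2)}, and which satisfy {\rm(RH3)} outside every open sector containing $\ell_*$.
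\end{thm}

\begin{thm}\label{thm:criterion}
Suppose that the monodromy of a birational BPS structure has a fixed germ, and that either this germ is neutral or the structure is finite. Then Problem \ref{prob:RH} has a solution for every $\xi\in\TT$.
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:oneray} and \ref{thm:criterion}]
For the first theorem, rotate so that $\ell_*=\RR_{<0}$, and take $X^\infty$ from Proposition \ref{prop:oneray}. For the second, take $X^\infty$ from Proposition \ref{prop:infty}. Take $X^0$ from Proposition \ref{prop:zero}, with the same parameter ball. Glue them by Proposition \ref{prop:glue} with $E=\{0,\infty\}$, and choose a very general $t\in P'$.

Lemma \ref{lem:RH1} gives (RH1). Near $0$ we have $X=X^0(\hbar,\kappa_t(\hbar))$. The asymptotics in Proposition \ref{prop:zero} are uniform in the parameter, so (RH2) holds. Near $\infty$ we have $X=X^\infty(\hbar,\kappa_t(\hbar))$ with $\kappa_t(\infty)=t$, which gives the stated growth.
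\end{proof}

\begin{coro}\label{cor:main}
Problem \ref{prob:RH} has a solution for every $\xi$ in each of the cases {\rm(a)--(d)} of Theorem \ref{thm:B}.
\end{coro}

\begin{proof}
Combine Theorem \ref{thm:criterion} with Propositions \ref{prop:qd}, \ref{prop:acyclic}, \ref{prop:generic} and \ref{prop:periodic}, respectively.
\end{proof}

\subsection{Non-uniqueness and non-existence}

In the uncoupled case, Barbieri \cite{Bar} observed that meromorphic solutions are not unique. Coupling does not restore uniqueness.

\begin{prop}\label{prop:nonunique}
In Theorems \ref{thm:oneray} and \ref{thm:criterion}, fix $\xi$ and $k\ge1$, and let $\ell=\RR_{>0}$. There are points $\hbar_1,\dots,\hbar_k\in\ell$ such that the values $(X_\ell(\hbar_1),\dots,X_\ell(\hbar_k))$ of the solutions cover a subset of $\TT^k$ of positive measure.
\end{prop}

\begin{proof}
Add parameters on which $X^\infty$ does not depend, so that $d\ge kn$. In \eqref{eq:Xj}, replace $\hbar t'$ by $\hbar t^{(1)}+\dots+\hbar^kt^{(k)}$, where the $t^{(i)}\in\CC^n$ are disjoint groups of coordinates of $t$. Proposition \ref{prop:zero} still holds. For distinct small $\hbar_i>0$, the map $t\mapsto(X^0(\hbar_i,t))_i$ is a submersion, because the Vandermonde matrix is invertible. Include the $\hbar_i$ in $E$. Then $X(\hbar_i,t)=X^0(\hbar_i,t)$, and almost every $t\in P'$ gives a solution.
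\end{proof}

Next we show that birationality cannot be omitted. Let $\Gamma$ have basis $\gamma,\delta,\beta$, with $\langle\gamma,\beta\rangle=1$ and $\langle\delta,\cdot\rangle=0$. Let $\Omega=1$ on the classes $\pm(\gamma+m\delta)$, $m\in\ZZ$, and $\Omega=0$ elsewhere. Assume that $a=Z(\gamma)/Z(\delta)$ is not real. This is part of the doubled conifold structure of \cite{Bri20}, and it satisfies our standing assumptions.

\begin{prop}\label{prop:counter}
For this BPS structure, {\rm(RH1)} and {\rm(RH2)} have no meromorphic solution when $|\xi(\delta)|\ne1$.
\end{prop}

\begin{proof}
Replacing $\delta$ by $-\delta$, we may assume that $|\xi(\delta)|>1$. Suppose there is a solution, and put $u=Z(\delta)/\hbar$. The components $X_\gamma$ and $X_\delta$ do not jump, so they are single-valued on $\CC^*$. By (RH2),
\[
X_\delta=\xi(\delta)e^{-u}(1+O(1/u)),\qquad X_\gamma=\xi(\gamma)e^{-au}(1+O(1/u)),
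\]
with error terms holomorphic at $u=\infty$. Take a horizontal line on which $\operatorname{Im}a\cdot\operatorname{Im}u$ is large and positive. It contains a point $u_0$ with $\operatorname{Re}u_0>0$, $|X_\delta(u_0)|=1$ and $|X_\gamma(u_0)|>1$, such that $|X_\delta|<1$ on $u_0+\RR_{>0}$.

The ray $\ell_0=\RR_{>0}Z(\delta)$ is non-BPS. Choose a non-BPS ray $\ell$ on the side of $Z(\gamma)$, so close to $\ell_0$ that $u_0+\RR_{\ge0}$ lies in $\HH_\ell\cap\HH_{\ell_0}$. By (RH1),
\[
\bigl(X_{\ell,\beta}/X_{\ell_0,\beta}\bigr)^{\pm1}=\prod_{m\ge m_0}(1-X_\gamma X_\delta^m)
\]
far out on this half-line. By analytic continuation, the identity holds wherever $|X_\delta|<1$ near $u_0$.

Now $\omega=\log X_\delta$ is a local coordinate at $u_0$, and $\omega(u_0)$ is imaginary. Choose integers $k_m$ with $2\pi ik_m/m\to\omega(u_0)$. By Rouch\'e's theorem, the equation $\omega=(2\pi ik_m-\log X_\gamma)/m$ has solutions $u_m\to u_0$. They satisfy $\operatorname{Re}\omega<0$, and they are zeros of the product. So the left side is not meromorphic at $u_0$, a contradiction.
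\end{proof}

\subsection{The BPS $\tau$-function}

Fix a symmetric function $\Omega:\Gamma\to\ZZ$ of finite support. A \emph{chamber} is a ball $U\subset\Hom(\Gamma,\CC)$ on which active classes have nonzero central charges, and linearly independent active classes never lie on a common ray.

Let $X_\ell(Z,\hbar)$ be meromorphic in both variables and satisfy (RH1) and (RH2) for every $Z\in U$, with a fixed $\xi$. Put $Y_\ell=e^{Z/\hbar}\xi^{-1}X_\ell$. Write $\partial_\beta$ for the derivative along the constant vector field $\langle\cdot,\beta\rangle$ on $U$. Following \cite[\S4.6]{Bri19} and \cite{IK2}, a \emph{BPS $\tau$-function} is a collection of possibly multivalued nonzero meromorphic functions $\tau_\ell(Z,\hbar)$ such that
\begin{equation}\label{eq:tau}
\partial_\hbar\log Y_{\ell,\beta}=2\pi i\,\partial_\beta\log\tau_\ell\qquad(\beta\in\Gamma).
\end{equation}

\begin{thm}\label{thm:tau}
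If a BPS $\tau$-function exists, then $\Omega$ is uncoupled.
\end{thm}

\begin{proof}
For a primitive class $\gamma$ with an active multiple, put $\ell_\gamma=\RR_{>0}Z(\gamma)$ and
\[
J_\gamma(x)=\prod_{k\ge1}(1-x^k)^{k\Omega(k\gamma)} .
\]
This is a nonconstant rational function with $J_\gamma(0)=1$, whose zeros and poles in $\CC$ are roots of unity. Crossing $\ell_\gamma$ clockwise multiplies $X_\beta$ by $J_\gamma(X_\gamma)^{\langle\gamma,\beta\rangle}$. Here $X_\gamma$ is the same on the two sides.

Suppose that $\Omega$ is coupled, and choose such a $\gamma$ which pairs nontrivially with an active class. Turning clockwise from $\ell_\gamma$, let $\ell_\delta$ be the first BPS ray whose primitive class $\delta$ has $\langle\delta,\gamma\rangle\ne0$.

By \eqref{eq:tau}, $\partial_\gamma\partial_\hbar\log Y_{\ell,\delta}=\partial_\delta\partial_\hbar\log Y_{\ell,\gamma}$. Subtracting these identities on the two sides of $\ell_\gamma$ gives
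\[
\partial_\gamma\partial_\hbar\log J_\gamma(X_\gamma)=0 .
\]
Take a generic $Z_0\in U$ and put $Z_s=Z_0+s\langle\cdot,\gamma\rangle$ for small $s\in\CC$. Then $Z_s(\gamma)$ is constant. The ratio $J_\gamma(X_\gamma(Z_s,\hbar))/J_\gamma(X_\gamma(Z_0,\hbar))$ is independent of $\hbar$. It tends to $1$ as $\hbar\to0$ along $\ell_\gamma$, so it equals $1$. Therefore $X_\gamma$ does not depend on $s$.

Let $\ell$ be a ray just past $\ell_\delta$. The $\gamma$-component does not jump between $\ell_\gamma$ and $\ell_\delta$. Hence its analytic continuation $X_{\ell,\gamma}\,J_\delta(X_{\ell,\delta})^{-\langle\delta,\gamma\rangle}$ is independent of $s$ on $\HH_\ell$. Applying (RH2) to $X_{\ell,\gamma}$, we obtain
\begin{equation}\label{eq:ratio}
\left(\frac{J_\delta(X_{\ell,\delta}(Z_s,\hbar))}{J_\delta(X_{\ell,\delta}(Z_0,\hbar))}\right)^{\langle\delta,\gamma\rangle}\longrightarrow1\qquad(\hbar\to0\text{ in }\HH_\ell).
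\end{equation}

Since $\langle\delta,\gamma\rangle\ne0$, we can fix $s$ with $Z_s(\delta)/Z_0(\delta)\notin\RR$. One of the rays perpendicular to $Z_0(\delta)$ lies inside $\HH_\ell$. By (RH2) and Rouch\'e's theorem, there are points $\hbar_m\to0$, tangent to that ray, at which $X_{\ell,\delta}(Z_0,\hbar_m)$ is a zero or pole of $J_\delta$ on the unit circle. On the other hand, $X_{\ell,\delta}(Z_s,\hbar_m)$ is finite and tends to $0$ or $\infty$. For large $m$ it is therefore neither a zero nor a pole of $J_\delta$. So the left side of \eqref{eq:ratio} has a zero or a pole at $\hbar_m$ for all large $m$, a contradiction.
\end{proof}

\end{document}
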